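# Grid-independent error bounds of arbitrary order for dynamical low-rank approximation of the Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vlasov equation is a principal application of dynamical low-rank approximation, but the robust error bounds of that theory do not apply to it. Their constants grow under grid refinement, and they assume that the vector field is almost tangent to the low-rank manifold. This work constructs a low-rank integrator of arbitrary order for the nonlinear Vlasov–Poisson system and proves an error bound free of both defects. Before each K- or L-step, the frozen basis is augmented by multiplication with powers of the advection coefficient, and the derivative is left unprojected. The bound is independent of singular values, holds without a CFL condition, and requires smoothness of the exact solution only. It extends to the Vlasov–Maxwell system. An example shows that the augmented basis-update & Galerkin integrator admits no bound of this form.

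**Key words.** dynamical low-rank approximation, Vlasov equation, basis augmentation, unconditional convergence

**MSC codes.** 65M12, 65M15, 65F55, 35Q83

## 1. Introduction

A kinetic distribution function depends on up to six variables, which makes full-grid simulation very expensive. Dynamical low-rank approximation (DLRA) [1] evolves a factorization that separates position from velocity. With $n$ points per direction in $d$ space dimensions, a rank $r$ approximation needs $O(rn^d)$ storage instead of $n^{2d}$. Since [2], this approach has been widely used in plasma physics; see the review [3].

Time integrators for DLRA must cope with small singular values. First-order error bounds that do not depend on them are known for the projector-splitting integrator [4, 5] and for basis-update & Galerkin (BUG) integrators [6]. Second order was reached in [7, 8]. In particular, Kusch [8] showed that augmenting the bases *before* the factor equations are solved raises their order of accuracy. Integrators of arbitrary order [9, 10] and second-order integrators for tree tensor networks [11] followed.

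This theory assumes a Lipschitz right-hand side whose component normal to the low-rank manifold is small. For kinetic equations, the Lipschitz constant is proportional to $n$, and no grid-independent control of the normal component is known. The review [3] names both obstacles and puts error bounds for kinetic equations first in its list of open problems.

Several partial results exist. Stiff equations have been analyzed when the unbounded part has the Sylvester form $D_1A+AD_2$ [12, 13], which transport terms do not have. There are stability results for low-rank transport schemes [14, 15], and an error analysis for the linear Boltzmann equation in the diffusion limit [16]. Low-rank semi-Lagrangian solvers either restrict shifts to a few cells [17, 18] or rely on sampling [19]. We know of no grid-independent convergence theorem for a dynamical low-rank integrator applied to a nonlinear Vlasov equation.

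This work proves such a theorem by transferring the pre-augmentation of [8] to unbounded operators. Its contributions are:

- *Integrators of every order without a CFL condition.* Each substep consists of at most $(p+1)r$ translations of functions of $d$ variables, where $p$ is the order.
- *A grid-independent robust error bound.* For Vlasov–Poisson and Vlasov–Maxwell, the error is $O(\delta+h^p+n^{-q}+k\vartheta)$ after $k$ steps of size $h$. Here $\delta$ is the initial error, $q$ is the spatial order and $\vartheta$ is the truncation tolerance. Nothing is assumed about normal components or the regularity of the numerical solution. A fixed-rank variant has an a priori bound in terms of best approximation errors.
- *An obstruction for the augmented BUG integrator.* On fine grids, an arbitrarily small perturbation of the data can reverse the sign of its solution in one step.

The proof follows a route suggested in [3]: stability for arbitrary inputs, combined with consistency for smooth ones. The main new ingredient is Lemma 4.2, which yields both although the bases depend on the numerical solution. The other ingredients are classical. They are the Cheng–Knorr splitting [20], analyzed at high order in [21], and the polynomial exactness of Krylov spaces [22]. Krylov enrichment has also been used for matrix product states [23]. The theorem concerns a new integrator, smooth solutions and periodic boxes. No numerical experiments are reported.

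Section 2 gives the background, and Section 3 defines the integrators. Section 4 proves the error bound, and Section 5 treats norm and mass preservation. Section 6 contains the Vlasov–Maxwell system and the counterexample.

## 2. Background

### 2.1. The Vlasov–Poisson system

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $d\ge1$. For $(x,v)\in\mathbb T^d\times\mathbb T^d$, consider

$$
\partial_tf+a(v)\cdot\nabla_xf+E[f]\cdot\nabla_vf=0,\qquad f(0)=f_0. \tag{2.1}
$$

Here $a:\mathbb T^d\to\mathbb R^d$ is smooth. With $\rho[g](x)$ the average of $g$ over $v$, the field is

$$
E_i[g](x)=-\mathrm i\mu\sum_{\nu\in\mathbb Z^d\setminus\{0\}}\frac{\nu_i}{|\nu|^2}\,\widehat{\rho[g]}(\nu)\,e^{\mathrm i\nu\cdot x},\qquad \mu\in\mathbb R .
$$

The usual Vlasov–Poisson system on $\mathbb T^d\times\mathbb R^d$ is covered whenever the solution has bounded velocity support on $[0,T]$. To see this, rescale $v$ so that the support lies strictly inside one period, and choose $a$ linear on the support. See [24] for global classical solutions in three dimensions.

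The Green's function of the Laplacian on $\mathbb T^d$ has an integrable gradient. Hence

$$
\|E_i[g]\|_\infty\le c_d|\mu|\,\|g\|_\infty . \tag{2.2}
$$

We fix a number $\bar E\ge c_d|\mu|\,\|f_0\|_\infty$, which is computable from the data, and set $\chi(z)=\max(-\bar E,\min(\bar E,z))$.

We discretize by Fourier collocation with an odd number $n$ of points per direction. Let $\mathcal Ig\in\mathbb R^{n^d\times n^d}$ be $n^{-d}$ times the matrix of grid values of $g$, with rows indexed by $x$ and columns by $v$. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $|\cdot|_n$ for the root mean square over the $x$-grid.

Let $D_i$ be the Fourier differentiation matrix in direction $i$. It is real and skew-symmetric, and it annihilates the vector $\mathbf 1$ of ones. Let $M_i$ be the diagonal matrix of grid values of $a_i$. The discrete density of $Y$ is $Y\mathbf 1$. The discrete field $E_i^n[Y]$ is obtained by applying the multiplier $-\mathrm i\mu\nu_i/|\nu|^2$ to its discrete Fourier coefficients with $0<|\nu|_\infty<n/2$. Then

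$$
\|\mathcal Ig\|\le\|g\|_\infty,\qquad 
\|\operatorname{diag}(w)\,\mathcal Ig\|\le|w|_n\|g\|_\infty,\qquad 
|E_i^n[Y]|_n\le|\mu|\,\|Y\|. \tag{2.3}
$$

The semidiscrete equation is

$$
\dot A=F(A):=-\sum_{i=1}^dD_iAM_i-\sum_{i=1}^d\operatorname{diag}(E_i^n[A])\,AD_i^\top . \tag{2.4}
$$

### 2.2. Pre-augmented integrators

Let $Y=USV^\top$, where $U$ and $V$ have $r$ orthonormal columns. By $\operatorname{orth}(Z)$ we mean a matrix with orthonormal columns whose range contains that of $Z$ and which has no more columns than $Z$. The integrators of [8] first form

$$
\widehat V=\operatorname{orth}([V,\,F(Y)^\top U]) \tag{2.5}
$$

and then solve the K-step $\dot K=F(K\widehat V^\top)\widehat V$ with $K(0)=Y\widehat V$. Analogous L- and S-steps run in parallel. After $k$ steps, the error is at most $C(\delta+h^2+\varepsilon+k\vartheta)$, where $\varepsilon$ bounds the normal component of $F$ [8, Section 4]. The constant depends exponentially on the Lipschitz constant of $F$, so for (2.4) it is not uniform in $n$.

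We replace the assumptions on $F$ by the following.

**Assumptions 2.1.** Let $p\ge1$ be the desired order.

1. Equation (2.1) has a solution $f\in C([0,T];H^s(\mathbb T^{2d}))$ for an integer $s\ge p+d+2$. We set $q=s-d-2\ge p$.
2. The initial matrix satisfies $\|Y_0-\mathcal If_0\|\le\delta$.

## 3. Pre-augmented splitting integrators

Up to transposition, each term of (2.4) has the form $-DYM$, with a large skew-symmetric matrix $D$ and a bounded symmetric matrix $M$. For such a term, the new directions in (2.5) are

$$
F(Y)^\top U=-MV\,(S^\top U^\top D^\top U).
$$

The derivative and the singular values occur only in the last factor. Omitting it gives the basis $[V,MV]$, which is built from bounded operations alone. We repeat this augmentation $p$ times. We then treat each term only in the step that leaves its derivative unprojected: $x$-derivatives in K-steps and $v$-derivatives in L-steps.

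### 3.1. The substep

Given $Y=USV^\top$, a skew-symmetric $D$, a symmetric $M$ and $\tau\in\mathbb R$, define $\mathcal K_\tau(Y;D,M)$ as follows.

1. **Pre-augment.** Compute $\widehat V=\operatorname{orth}([V,MV,\dots,M^pV])$.
2. **Integrate.** Solve $\dot K=-DK\,(\widehat V^\top M\widehat V)$ from $0$ to $\tau$, with $K(0)=Y\widehat V$.
3. **Return** $K(\tau)\widehat V^\top$, in factorized form.

The result has rank at most $(p+1)r$.

### 3.2. Two variants of the time step

Choose real coefficients $\alpha_1,\beta_1,\dots,\alpha_m,\beta_m$ of a splitting of order $p$. This means that, as formal series in noncommuting letters $X_1,X_2$,

$$
e^{\alpha_1X_1}e^{\beta_1X_2}\cdots e^{\alpha_mX_1}e^{\beta_mX_2}=e^{X_1+X_2}+\text{terms of degree}>p. \tag{3.1}
$$

Lie and Strang splitting give $p=1$ and $p=2$, and composition gives every order [25].

Let $h=T/N$ and $t_k=kh$. To pass from $Y_k$ to $Y_{k+1}$, set $Y=Y_k$ and do the following for $l=1,\dots,m$.

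1. **K-steps.** For $i=1,\dots,d$, replace $Y$ by $\mathcal K_{\alpha_lh}(Y;D_i,M_i)$ and truncate.
2. **L-steps.** For $i=1,\dots,d$, set $M_E=\operatorname{diag}(\chi(E_i^n[Y]))$, replace $Y$ by $\mathcal K_{\beta_lh}(Y^\top;D_i,M_E)^\top$ and truncate.

A time step thus has $J=2dm$ substeps. The two variants differ only in the truncation.

- **Variant 1** keeps the shortest singular value expansion whose error is at most $\vartheta$.
- **Variant 2** keeps the leading $R$ terms of the singular value expansion.

The cutoff $\chi$ ensures $\|M_E\|_2\le\bar E$. By (2.2), it does not alter the exact field.

### 3.3. Computational costs

Let $\hat r=(p+1)r$. As in [2], diagonalizing $\widehat V^\top M\widehat V$ decouples the K-step into at most $\hat r$ advections with constant speeds. Each is solved exactly by the fast Fourier transform. Including the field, the orthonormalizations and the truncation, a substep costs

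$$
O(\hat r^2n^d+\hat r\,n^d\log n)
$$

operations. This does not depend on the Courant number.

## 4. Robust error bound

Throughout this section, $C$ depends only on $T,d,s,\mu,a,\bar E$, the splitting, and $\max_t\|f(t)\|_{H^s}$. It does not depend on $n$, $h$, the ranks, or any singular value. Let $\operatorname{tail}_r(G)$ be the Frobenius distance from $G$ to the matrices of rank at most $r$, and set

$$
\zeta_r=\max_{0\le k\le N}\operatorname{tail}_r(\mathcal If(t_k)).
$$

**Theorem 4.1.** *Let Assumptions 2.1 hold. For every odd $n$, every $N\ge1$ and $0\le k\le N$, Variant 1 satisfies*

$$
\|Y_k-\mathcal If(t_k)\|\le C\,(\delta+h^p+n^{-q}+k\vartheta). \tag{4.1}
$$

*If $r\ge1$ and $R\ge65\,(p+1)^JN^2r$, Variant 2 satisfies*

$$
\|Y_k-\mathcal If(t_k)\|\le C\,(\delta+h^p+n^{-q}+\sqrt N\,\zeta_r). \tag{4.2}
$$

In particular, $\vartheta=h^{p+1}$ gives order $p$ with no relation between $h$ and $n$.

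A standard local error estimate would involve $\|D^{p+1}Y_k\|$, over which we have no grid-independent control. The first lemma moves these derivatives onto an arbitrary comparison matrix. Its proof is in the spirit of weak–strong stability estimates. Let $\Phi_\tau$ denote the flow of $\dot Z=-DZM$. It preserves the Frobenius norm, because $Z\mapsto DZM$ is skew-adjoint.

**Lemma 4.2.** *Let $\widehat V$ be the basis used in $\mathcal K_\tau(Y;D,M)$. Set $\widehat Q=\widehat V\widehat V^\top$ and $\eta=\|(I-\widehat Q)M\widehat Q\|_2\le\|M\|_2$. For every matrix $G$,*

$$
\|\mathcal K_\tau(Y;D,M)-\Phi_\tau G\|\le\|Y-G\|+\frac{\sqrt2\,\eta\,\|M\|_2^p}{(p+1)!}\,|\tau|^{p+1}\,\|D^{p+1}G\| .
$$

*Proof.* Put $Q=VV^\top$ and $\widetilde M=\widehat QM\widehat Q$. The matrix $Z=K\widehat V^\top$ solves $\dot Z=-DZ\widetilde M$ with $Z(0)=Y$.

Write $D=\mathcal F^*\operatorname{diag}(\mathrm i\xi_l)\mathcal F$, with $\mathcal F$ unitary and $\xi_l$ real. Let $y$ and $g$ be the transposed $l$-th rows of $\mathcal FY$ and $\mathcal FG$, and let $\theta=\tau\xi_l$. Then $y=Qy$. The corresponding row of the difference to be estimated is $e^{-\mathrm i\theta\widetilde M}y-e^{-\mathrm i\theta M}g$. Its Euclidean norm is $|Wy-g|$, where

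$$
W=e^{\mathrm i\theta M}e^{-\mathrm i\theta\widetilde M}
$$

is unitary.

We first bound $\Gamma=(W-I)Q$. Let $\Lambda=(I-\widehat Q)M\widehat Q$. The range of $\widehat Q$ is invariant under $\widetilde M$, and $M-\widetilde M=\Lambda$ on that range. Therefore

$$
\Gamma=\mathrm i\int_0^\theta e^{\mathrm izM}\Lambda\,e^{-\mathrm iz\widetilde M}Q\,dz .
$$

The pre-augmentation gives $\widetilde M^jQ=M^jQ$ for $j\le p$, by induction on $j$. Hence $\Lambda\widetilde M^jQ=(I-\widehat Q)M^{j+1}Q=0$ for $j\le p-1$. We may thus subtract from $e^{-\mathrm iz\widetilde M}$ its Taylor polynomial of degree $p-1$. Since $\widetilde M$ is symmetric, the remainder has norm at most $(|z|\,\|M\|_2)^p/p!$. It follows that

$$
\|\Gamma\|_2\le b:=\frac{\eta\,\|M\|_2^p\,|\theta|^{p+1}}{(p+1)!}.
$$

Let $e=y-g$, and let $\langle\cdot,\cdot\rangle$ be the real part of the Hermitian inner product. From $Wy=y+\Gamma y$ and $|Wy|=|y|$ we obtain

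$$
\begin{aligned}
|Wy-g|^2&=|e|^2-2\langle\Gamma y,g\rangle\\
&=|e|^2-2\langle\Gamma e,g\rangle-2\langle\Gamma g,Qg\rangle-2\langle\Gamma g,(I-Q)g\rangle .
\end{aligned}
$$

We treat the last three terms in turn.

- Since $\Gamma=\Gamma Q$, we have $|\langle\Gamma e,g\rangle|\le b\,|Qe|\,|g|$.
- Since $|Qg+\Gamma g|=|WQg|=|Qg|$, we have $-2\langle\Gamma g,Qg\rangle=|\Gamma g|^2\le b^2|g|^2$.
- Since $(I-Q)g=-(I-Q)e$, we have $|\langle\Gamma g,(I-Q)g\rangle|\le b\,|g|\,|(I-Q)e|$.

Using $|Qe|+|(I-Q)e|\le\sqrt2\,|e|$ gives

$$
|Wy-g|^2\le|e|^2+2\sqrt2\,b\,|g|\,|e|+b^2|g|^2\le\big(|e|+\sqrt2\,b\,|g|\big)^2 .
$$

Sum over the rows and apply Minkowski's inequality. The claim follows because the sum of $\xi_l^{2p+2}|g|^2$ over the rows is $\|D^{p+1}G\|^2$. ∎

The coefficient of $\|Y-G\|$ is exactly one, which allows the estimate to be iterated. The next two lemmas supply smooth comparison matrices.

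**Lemma 4.3.** *For $g\in H^s(\mathbb T^{2d})$,*

$$
\begin{aligned}
\|D_i^{p+1}\mathcal Ig\|+\|\mathcal Ig\,(D_i^\top)^{p+1}\|&\le C\|g\|_{H^s},\\
\|D_i\mathcal Ig-\mathcal I\partial_{x_i}g\|+\|\mathcal Ig\,D_i^\top-\mathcal I\partial_{v_i}g\|&\le Cn^{-q}\|g\|_{H^s},\\
|E_i^n[\mathcal Ig]-E_i[g]|_n&\le Cn^{-q}\|g\|_{H^s}.
\end{aligned}
$$

*Proof.* Since $s-q-1>d$, the Cauchy–Schwarz inequality gives

$$
\sum_{\ell\in\mathbb Z^{2d}}(1+|\ell|)^{q+1}|\hat g(\ell)|\le C\|g\|_{H^s}.
$$

It therefore suffices to consider a single Fourier mode $\ell$. On the grid, it coincides with the mode $\tilde\ell\equiv\ell \pmod n$ with $|\tilde\ell|_\infty<n/2$, and $|\tilde\ell|\le|\ell|$. This proves the first estimate.

The differences in the other two estimates vanish if $\tilde\ell=\ell$. Otherwise $|\ell|>n/2$, and they are bounded by $C|\ell|\le C|\ell|\,(2|\ell|/n)^q$. ∎

The continuous counterparts of the K- and L-steps are the shears

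$$
g\mapsto g(x-\tau a_i(v)e_i,\,v),\qquad g\mapsto g(x,\,v-\tau E_i[g](x)e_i),
$$

where $e_i$ is the $i$-th unit vector. The second shear leaves $\rho[g]$ unchanged, so it is the exact flow of $\partial_tg=-E_i[g]\partial_{v_i}g$. For fixed $k$, set $g_0=f(t_k)$. Let $g_1,\dots,g_J$ be obtained by applying these shears in the order, and with the step sizes, of Section 3.2.

**Lemma 4.4.** *The functions $g_j$, and all intermediate states of the shears, have $H^s$-norm at most $C$ and maximum norm $\|f_0\|_\infty$. Moreover,*

$$
\|g_J-f(t_{k+1})\|_\infty\le Ch^{p+1}.
$$

*Proof.* The shears and the exact flow compose a function with a diffeomorphism, so they preserve the maximum norm.

We use the standard transport estimate [26, Chapter 3]. If $b\in H^s(\mathbb T^{2d})$ is time-independent and $s>d+1$, the solution of $\partial_tg+b\cdot\nabla g=0$ with data in $H^s$ lies in $C(H^s)\cap C^1(H^{s-1})$ and satisfies

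$$
\|g(t)\|_{H^s}\le e^{C|t|\,\|b\|_{H^s}}\|g(0)\|_{H^s}.
$$

Since $\|E_i[g]\|_{H^s}\le C\|g\|_{H^s}$, applying this $J$ times proves the $H^s$ bound.

For the local error we use Lie derivatives, as in [21]. Each group of $d$ shears is the exact flow of one of the vector fields

$$
X_1(g)=-a\cdot\nabla_xg,\qquad X_2(g)=-E[g]\cdot\nabla_vg .
$$

These flows also obey the transport estimate. For $j>d$, the space $H^j$ is an algebra, so $X_1$ and $X_2$ are continuous polynomial maps from $H^{j+1}$ to $H^j$.

Define $(L_iP)(g)=P'(g)X_i(g)$. For a word $w$ of length $j$ in $L_1,L_2$, induction shows that $P_w=w\,\mathrm{id}$ is a continuous polynomial map from $H^{d+1+j}$ to $H^{d+1}\subset L^\infty$.

If $j\le p$, then $P_w$ is defined on $H^{s-1}$, and the chain rule applies along the flow $\varphi^i_\tau$ of $X_i$. Taylor's formula gives

$$
P_w(\varphi^i_\tau g)=\sum_{l=0}^{p-j}\frac{\tau^l}{l!}\,(L_i^lP_w)(g)+O(|\tau|^{p+1-j})\quad\text{in }L^\infty .
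$$

The remainder involves a word of length $p+1$, and the corresponding map is bounded on bounded subsets of $H^s$.

Apply this formula to the $2m$ flows, starting with the last. Up to $O(h^{p+1})$, the function $g_J$ equals the part of degree at most $p$ of

$$
\big(e^{\alpha_1hL_1}e^{\beta_1hL_2}\cdots e^{\alpha_mhL_1}e^{\beta_mhL_2}\,\mathrm{id}\big)(g_0).
$$

In the same way, $f(t_{k+1})$ equals the corresponding part of $(e^{h(L_1+L_2)}\mathrm{id})(g_0)$ up to $O(h^{p+1})$. The two parts agree by (3.1). ∎

From now on, write $\omega=h^p+n^{-q}$.

**Lemma 4.5.** *Let $Y$ be any matrix, and let $\widehat Y$ be the result of applying the $j$-th substep to $Y$, before truncation. Then*

$$
\|\widehat Y-\mathcal Ig_j\|\le(1+Ch)\,\|Y-\mathcal Ig_{j-1}\|+Ch\omega . \tag{4.3}
$$

*Proof.* Put $e=\|Y-\mathcal Ig_{j-1}\|$, and let $\tau$ be the step size of the substep, so that $|\tau|\le Ch$. Let $g(t)$ be the shear with $g(0)=g_{j-1}$ and $g(\tau)=g_j$, and put $G(t)=\mathcal Ig(t)$.

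Consider first an L-step. Let $M_*$ be the diagonal matrix of grid values of $E_i[g_{j-1}]$. Then

$$
\dot G+M_EGD_i^\top=(M_E-M_*)\,\mathcal I\partial_{v_i}g+M_E\,(GD_i^\top-\mathcal I\partial_{v_i}g). \tag{4.4}
$$

By (2.2) and Lemma 4.4, $\chi$ leaves $E_i[g_{j-1}]$ unchanged. Since $\chi$ is 1-Lipschitz, (2.3) and Lemma 4.3 give

$$
|\chi(E_i^n[Y])-E_i[g_{j-1}]|_n\le|E_i^n[Y]-E_i[g_{j-1}]|_n\le C(e+n^{-q}).
$$

We also have $\|\partial_{v_i}g\|_\infty\le C$ and $\|M_E\|_2\le\bar E$. By (2.3) and Lemma 4.3, the right-hand side of (4.4) therefore has norm at most $C(e+n^{-q})$.

Let $\Phi_t$ be the flow of $\dot Z=-M_EZD_i^\top$, with $M_E$ held fixed. It is an isometry, so Duhamel's formula yields

$$
\|\Phi_\tau G(0)-G(\tau)\|\le Ch\,(e+n^{-q}).
$$

Lemma 4.2, applied to the transposed matrices, and the first estimate of Lemma 4.3 give

$$
\|\widehat Y-\Phi_\tau G(0)\|\le e+Ch^{p+1}.
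$$

Adding the last two inequalities proves (4.3).

For a K-step, the defect is $\dot G+D_iGM_i=(D_iG-\mathcal I\partial_{x_i}g)M_i$. Its norm is at most $Cn^{-q}$, and the same two inequalities follow. ∎

For Variant 2 we need to know how much a truncation can increase the error. Estimates of the following kind are familiar from iterative hard thresholding [27].

**Lemma 4.6.** *Let $Y$ be a rank $R$ truncated singular value decomposition of $\widehat Y$. Let $R>r$ and $\gamma=\sqrt{r/(R-r)}\le1/4$. For every $G$,*

$$
(1-4\gamma)\,\|Y-G\|^2\le\|\widehat Y-G\|^2+2\operatorname{tail}_r(G)^2 .
$$

*Proof.* Let $G_r$ be a best rank $r$ approximation of $G$. Put $b=\|G-G_r\|$, $e=\|Y-G\|$, $Z=\widehat Y-Y$ and $\lambda=\|Z\|_2$. Since $\langle Z,Y\rangle=0$,

$$
e^2=\|\widehat Y-G\|^2-\|Z\|^2+2\langle Z,G\rangle\le\|\widehat Y-G\|^2+b^2+2\langle Z,G_r\rangle .
$$

Let $P$ be the orthogonal projection onto the range of $Y$. Then $PZ=0$, and $(I-P)G_r=(I-P)(G_r-Y)$ has rank at most $r$. Hence $\langle Z,G_r\rangle\le\lambda\sqrt r\,(e+b)$.

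The first $R$ singular values of $Y$ are at least $\lambda$. The Eckart–Young theorem therefore gives $(R-r)\lambda^2\le\|Y-G_r\|^2\le(e+b)^2$. It follows that

$$
2\langle Z,G_r\rangle\le2\gamma(e+b)^2\le4\gamma e^2+b^2 .
$$

Inserting this into the first inequality proves the lemma. ∎

*Proof of Theorem 4.1.* Put $e_k=\|Y_k-\mathcal If(t_k)\|$.

In Variant 1, each truncation adds at most $\vartheta$ to the error. Applying Lemma 4.5 $J$ times and then Lemma 4.4 gives

$$
e_{k+1}\le(1+Ch)\,e_k+C(h\omega+\vartheta).
$$

The discrete Gronwall inequality yields (4.1).

For Variant 2, set $r'=(p+1)^Jr$. We first show that the matrices $\mathcal Ig_j$ are close to rank $r'$. Start from a best rank $r$ approximation of $\mathcal If(t_k)$ and apply $j\le J$ substeps without truncation. The result has rank at most $r'$, so Lemma 4.5 gives

$$
\operatorname{tail}_{r'}(\mathcal Ig_j)\le b:=C(\zeta_r+h\omega).
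$$

The assumption on $R$ implies $\gamma=\sqrt{r'/(R-r')}\le1/(8N)$. Hence $(1-4\gamma)^{-1}\le1+1/N=1+h/T$.

Let $e_-$ be the distance to $\mathcal Ig_{j-1}$ before the $j$-th substep. Let $e_+$ be the distance to $\mathcal Ig_j$ after that substep and its truncation. Square (4.3), use $(y+hz)^2\le(1+h)(y^2+hz^2)$, and apply Lemma 4.6 with $r'$. This gives

$$
e_+^2\le(1+Ch)\,e_-^2+Ch\omega^2+Cb^2 .
$$

By Lemma 4.4, replacing $g_J$ by $f(t_{k+1})$ obeys an inequality of the same form. Combining at most $(J+1)N$ such inequalities yields

$$
e_k^2\le C(\delta^2+\omega^2+Nb^2)\le C(\delta^2+\omega^2+N\zeta_r^2),
$$

which is (4.2). ∎

**Remark 4.7.** By (2.3) and Lemma 4.3, the field error $|E_i^n[Y_k]-E_i[f(t_k)]|_n$ satisfies the same bounds. Also, (4.1) holds for any truncation procedure that changes its input by at most $\vartheta$.

**Remark 4.8.** Truncating the Fourier series of $f$ in $x$ gives $\zeta_r\le Cr^{-(q+1)/d}$, uniformly in $n$. A prescribed accuracy is therefore reached with one step size and one rank on all sufficiently fine grids. The condition on $R$ is a worst-case condition, and we do not claim that it is sharp. Rank control by iterative thresholding and by recompression is studied in [28, 29]. The latter obtains ranks within a moderate factor of optimal for methods built on explicit time stepping.

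## 5. Norm and mass preservation

The Vlasov equation conserves the $L^2$ norm and the mass. The discrete mass is $\mathfrak m(Y)=n^{-d}\,\mathbf 1^\top Y\mathbf 1$. The integrators change these quantities only through truncation.

**Theorem 5.1.** *Each substep preserves $\|Y\|$ and $\mathfrak m(Y)$, for every step size. For Variant 1,*

$$
0\le\|Y_0\|^2-\|Y_k\|^2\le kJ\vartheta^2,\qquad|\mathfrak m(Y_k)-\mathfrak m(Y_0)|\le kJ\vartheta .
$$

*Proof.* Up to transposition, a substep solves $\dot Z=-D_iZ\widetilde M$ with $\widetilde M$ symmetric. This flow is an isometry. It also preserves $\mathbf 1^\top Z$, because $\mathbf 1^\top D_i=0$.

A truncation removes a matrix that is orthogonal to the retained part and has norm at most $\vartheta$. It thus lowers the squared norm by at most $\vartheta^2$. Since $|\mathfrak m(Z)|\le\|Z\|$, it changes the mass by at most $\vartheta$. ∎

## 6. Two further test problems

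### 6.1. The Vlasov–Maxwell system

Let $d=3$, and suppose that $a_j$ depends only on $v_j$. This covers nonrelativistic dynamics with bounded velocity support. Consider

$$
\begin{gathered}
\partial_tf+a\cdot\nabla_xf+(E+a\times B)\cdot\nabla_vf=0,\\
\partial_tE=\operatorname{curl}B-\mu\,\rho[af],\qquad\partial_tB=-\operatorname{curl}E .
\end{gathered}
$$

We split the right-hand side into thirteen terms, separating the magnetic force into shears as in [18]. The fields are stored as grid vectors $E^n,B^n$ and change only in (d).

- **(a)** The three terms $-a_i\partial_{x_i}f$ are treated by the K-steps of Section 3.
- **(b)** The three terms $-E_i\partial_{v_i}f$ are treated by L-steps with $D=D_i$ and $M=\operatorname{diag}(\chi(E_i^n))$.
- **(c)** The six terms $-\epsilon_{ijl}a_jB_l\partial_{v_i}f$ are treated by L-steps with $D=\epsilon_{ijl}M_jD_i$ and $M=\operatorname{diag}(\chi(B_l^n))$. Since $j\ne i$, the matrices $M_j$ and $D_i$ commute, so $D$ is skew-symmetric.
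- **(d)** Maxwell's equations are solved with $f$ frozen. We use Fourier differentiation and replace $\rho[a_if]$ by $YM_i\mathbf 1$. The resulting linear system is integrated exactly, mode by mode.

These substeps are composed by a splitting that satisfies the analogue of (3.1) for thirteen letters, again available from [25]. The matrix is truncated after each substep, and $J$ denotes the number of substeps. Errors are measured by

$$
\big(\|Y-\mathcal If\|^2+|E^n-E|_n^2+|B^n-B|_n^2\big)^{1/2}. \tag{6.1}
$$

**Theorem 6.1.** *Let $(f,E,B)\in C([0,T];H^s)$ be a solution, with an integer $s\ge p+5$, and set $q=s-5$. Let the cutoff level $\bar E$ be strictly larger than all $|E_i|$ and $|B_i|$ on $[0,T]$. Let the initial error (6.1) be at most $\delta$. Then there is $h_0>0$, independent of the grid and the ranks, such that both bounds of Theorem 4.1 hold for (6.1) when $h\le h_0$. The constant now also depends on the $H^s$-norms of the fields.*

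*Proof.* All thirteen terms are continuous polynomial maps from $H^{j+1}$ to $H^j$ for $j>3$. The flows of (a)–(c) are shears with time-independent $H^s$ coefficients. The flow of (d) is given by a unitary group on $H^s$ and a constant source in $H^s$. The proof of Lemma 4.4 therefore gives the same $H^s$ and local error bounds for the triples $(f,E,B)$.

The intermediate fields differ from $E(t_k),B(t_k)$ by $O(h)$ in $H^{s-1}\subset L^\infty$. Hence $\chi$ leaves them unchanged for $h\le h_0$.

We next verify (4.3) in the norm (6.1). Let $e$ be the error before the substep, and let $g$ be the exact split distribution function.

- For (a), the proof of Lemma 4.5 is unchanged.
- For (b) and (c), the error in the coefficient in (4.4) is at most $e$, since it is part of (6.1). In (c), the commuting factor $M_j$ multiplies the estimates of Lemma 4.3 by powers of $\|a_j\|_\infty$. The matrix error thus grows by at most $Ch(e+\omega)$.
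- For (d), the discrete Maxwell operator is skew-symmetric. Apply the aliasing argument of Lemma 4.3 to the split fields and to $a_ig$. It shows that the sampled split fields satisfy the discrete system up to a defect of size $C(e+n^{-q})$. By Duhamel's formula, the field error grows by at most $Ch(e+n^{-q})$.

In each case, the other part of (6.1) is unchanged, so (4.3) holds. Truncation does not affect the fields, and the inequality of Lemma 4.6 remains true when their squared error is added to both squared distances. The proof of Theorem 4.1 now applies, with exact sampled fields as starting values in the estimate of $\operatorname{tail}_{r'}$. ∎

### 6.2. Linear advection and the augmented BUG integrator

The augmented BUG integrator [6] solves K- and L-steps with the old bases. It then solves a Galerkin equation in the bases $\operatorname{orth}([U_0,K(h)])$ and $\operatorname{orth}([V_0,L(h)])$. That last step projects the derivative, which prevents a bound like (4.1).

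Take $d=1$, $a\equiv1$, $\mu=0$ and $f_0=\sqrt2\cos x$. Then $F(Y)=-D_1Y$ has no normal component, and the exact solution has rank one and norm one.

**Proposition 6.2.** *Fix $0<h\le1$. There are grids with $n\to\infty$ and rank one matrices $Y_0$ with $\|Y_0-\mathcal If_0\|\to0$ such that one augmented BUG step, with exactly solved substeps and any tolerance $\vartheta<1$, gives*

$$
\|Y_1-\mathcal If(h)\|\to2 .
$$

*Proof.* Let $\nu\to\infty$ through integers $\nu\ge2$ with $\sin(\nu h)\ge1/2$. There are infinitely many, because $h<2\pi/3$. Choose an odd $n>2\nu$, and set

$$
\delta^2=\frac{\pi\sin h}{h\,\nu\sin(\nu h)}\to0,\qquad u_0=\sqrt2\,(\cos x+\delta\cos\nu x),\qquad Y_0=\mathcal Iu_0 .
$$

All derivatives and normalized $L^2$ inner products below are reproduced exactly on the grid.

The K-step produces $u_1=u_0(\cdot-h)$. The L-step is stationary, because $U_0^\top D_1U_0=0$. The Galerkin step is therefore a rotation in the plane spanned by $u_0$ and $u_1$. Put

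$$
c=\frac{\langle u_0,u_1\rangle}{\|u_0\|^2}=\frac{\cos h+\delta^2\cos\nu h}{1+\delta^2},\qquad w=\frac{u_1-cu_0}{\sqrt{1-c^2}} .
$$

Then $w$ is orthogonal to $u_0$ and has the same norm. The result of the step is $\cos(\Omega h)\,u_0+\sin(\Omega h)\,w$, where

$$
\Omega=\frac{\langle w,-u_0'\rangle}{\|u_0\|^2}=\frac{\sin h+\delta^2\nu\sin\nu h}{(1+\delta^2)\sqrt{1-c^2}}\;\longrightarrow\;1+\frac\pi h .
$$

This result has rank one and norm at least one, so it is not truncated. Since $u_0\to\sqrt2\cos x$ and $w\to\sqrt2\sin x$ in $L^2$, it converges to $-\sqrt2\cos(x-h)=-f(h)$. ∎

The proposition excludes a grid-independent bound of the form (4.1) for this integrator. It does not exclude its convergence from smooth discrete data. For the same example, the substeps of Section 3 are exact, because $\eta=0$ in Lemma 4.2.

## 7. Conclusion and outlook

Pre-augmenting the frozen basis with powers of the advection coefficient gives low-rank integrators of every order for the Vlasov–Poisson and Vlasov–Maxwell systems. Their error bounds are independent of the grid and of singular values. They need neither a CFL condition nor an assumption on normal components. The key estimate compares an arbitrary numerical solution with a smooth one and places every derivative on the latter.

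Three questions remain open here: reducing the a priori rank in (4.2), treating inflow boundaries, and including stiff collision operators. Lemma 4.2 applies to any matricization of a tensor, so it may also be useful for hierarchical formats.

## References

1. O. Koch and C. Lubich, *Dynamical low-rank approximation*, SIAM J. Matrix Anal. Appl. 29 (2007).
2. L. Einkemmer and C. Lubich, *A low-rank projector-splitting integrator for the Vlasov–Poisson equation*, SIAM J. Sci. Comput. 40 (2018).
3. L. Einkemmer, K. Kormann, J. Kusch, R. G. McClarren and J.-M. Qiu, *A review of low-rank methods for time-dependent kinetic simulations*, arXiv:2412.05912.
4. C. Lubich and I. V. Oseledets, *A projector-splitting integrator for dynamical low-rank approximation*, BIT 54 (2014).
5. E. Kieri, C. Lubich and H. Walach, *Discretized dynamical low-rank approximation in the presence of small singular values*, SIAM J. Numer. Anal. 54 (2016).
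6. G. Ceruti, J. Kusch and C. Lubich, *A rank-adaptive robust integrator for dynamical low-rank approximation*, BIT 62 (2022).
7. G. Ceruti, L. Einkemmer, J. Kusch and C. Lubich, *A robust second-order low-rank BUG integrator based on the midpoint rule*, arXiv:2402.08607.
8. J. Kusch, *Second-order robust parallel integrators for dynamical low-rank approximation*, arXiv:2403.02834.
9. C. Hauck, J. Kusch and S. Schotthöfer, *High-order robust basis-update & Galerkin integrators for dynamical low-rank approximation*, arXiv:2608.27749.
10. S. Zhang and J. Hu, *Robust high-order projector-splitting integrators*, arXiv:2608.17157.
11. J. Kusch and D. Sulz, *Robust second-order time integration of tree tensor networks*, arXiv:2610.11747.
12. A. Ostermann, C. Piazzola and H. Walach, *Convergence of a low-rank Lie–Trotter splitting for stiff matrix differential equations*, SIAM J. Numer. Anal. 57 (2019).
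13. C. Scalone and N. Guglielmi, *Convergence of a low-rank Strang splitting for stiff matrix differential equations*, arXiv:2602.07437.
14. J. Kusch, L. Einkemmer and G. Ceruti, *On the stability of robust dynamical low-rank approximations for hyperbolic problems*, arXiv:2107.07282.
15. A. Uschmajew and A. Zeiser, *A stable rank-adaptive step-and-truncate finite volume method for Vlasov transport on domains with piecewise linear boundaries*, arXiv:2609.02721.
16. Z. Ding, L. Einkemmer and Q. Li, *Dynamical low-rank integrator for the linear Boltzmann equation: error analysis in the diffusion limit*, arXiv:1907.04247.
17. K. Kormann, *A semi-Lagrangian Vlasov solver in tensor train format*, SIAM J. Sci. Comput. 37 (2015).
18. F. Allmann-Rahn, R. Grauer and K. Kormann, *A parallel low-rank solver for the six-dimensional Vlasov–Maxwell equations*, arXiv:2201.03471.
19. N. Zheng, W. A. Sands and J.-M. Qiu, *A mass, momentum, and energy conserving semi-Lagrangian adaptive-rank (SLAR) method for the Vlasov–Poisson system*, arXiv:2606.29027.
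20. C. Z. Cheng and G. Knorr, *The integration of the Vlasov equation in configuration space*, J. Comput. Phys. 22 (1976).
21. F. Casas, N. Crouseilles, E. Faou and M. Mehrenberger, *High-order Hamiltonian splitting for the Vlasov–Poisson equations*, Numer. Math. 135 (2017).
22. Y. Saad, *Analysis of some Krylov subspace approximations to the matrix exponential operator*, SIAM J. Numer. Anal. 29 (1992).
23. M. Yang and S. R. White, *Time dependent variational principle with ancillary Krylov subspace*, arXiv:2005.06104.
24. J. Batt and G. Rein, *Global classical solutions of the periodic Vlasov–Poisson system in three dimensions*, C. R. Acad. Sci. Paris Sér. I 313 (1991).
25. H. Yoshida, *Construction of higher order symplectic integrators*, Phys. Lett. A 150 (1990).
26. H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
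27. H. Liu and R. F. Barber, *Between hard and soft thresholding: optimal iterative thresholding algorithms*, Inf. Inference 9 (2020).
28. M. Bachmayr, M. Dolbeault and P. Sachsenmaier, *Iterative thresholding low-rank time integration*, arXiv:2507.15848.
29. M. Dolbeault, P. Sachsenmaier and F. Zoccolan, *Accurate rank-controlled step-truncation methods for matrix differential equations*, arXiv:2611.29710.
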